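\documentclass[a4paper,11pt]{article}

\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\fbs}{fbs}
\DeclareMathOperator{\CRA}{CRA}
\DeclareMathOperator{\CWA}{CWA}
\DeclareMathOperator{\CKA}{CKA}
\DeclareMathOperator{\CSA}{CSA}
\DeclareMathOperator{\CMM}{CMM}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\title{The Equivalence of Classical Adversary Methods \\ Beyond Total Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ambainis, Kokainis, Pr\=usis, Vihrovs and Zajakins proved that the classical adversary bounds of a total function all agree with its fractional block sensitivity, up to constant factors.
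We show that this remains true if the function is undefined on polynomially many inputs, and that polynomially many is the exact threshold.
For arbitrary partial functions, we show that Aaronson's relational adversary $\CRA$ becomes equivalent to the strongest of the bounds, the minimax bound $\CMM$, once every input symbol is written as a sum of two symbols.
The subset adversary of Br\^anzei, Choo and Recker is equivalent to $\CMM$ with no change to the function.

We also bound the gaps that remain for partial functions of $n$ variables.
We prove $\CMM = O(\sqrt{n \cdot \CRA})$, which is tight over three letters and tight up to a factor of $\sqrt{\log n}$ over two.
For the rank-1 adversary $\CRA_1$ and Boolean inputs, we prove the tight bound $\CMM = O(n \log(2\CRA_1)/\log n)$.
In particular, there are partial Boolean functions with $\CRA = O(1)$ and $\CMM = \Omega(\sqrt{n/\log n})$, and with $\CRA_1 = O(1)$ and $\CRA = \Omega(n/\log n)$.
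The earlier gaps for Boolean functions were logarithmic and quadratic, respectively.
\end{abstract}

\section{Introduction}

A query algorithm evaluates a known function $f : S \to H$ on an unknown string $x \in S \subseteq G^n$, and is charged for each symbol of $x$ that it reads.
The function is \emph{total} if $S = G^n$; in general it is called \emph{partial}.
The classical adversary methods bound the cost of a randomized algorithm from below by considering pairs of inputs with different outputs.
They show that a single query does little to tell such pairs apart.

For total functions these methods are known to have the same power.
However, their standard applications, such as ordered search and inverting a permutation, come with a promise on the input.
In this paper we study how much of the equivalence survives under a promise.

\subsection{Known Relations}

The classical adversary methods descend from the quantum adversary of Ambainis \cite{Amb02}, whose variants with non-negative weights are all equivalent \cite{SS06}.
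Aaronson introduced the relational adversary $\CRA(f)$ \cite{Aar06}.
Laplante and Magniez introduced the weighted adversary $\CWA(f)$, the Kolmogorov complexity adversary $\CKA(f)$ and the minimax over probability distributions $\CMM(f)$ \cite{LM04}.

Ambainis, Kokainis, Pr\=usis, Vihrovs and Zajakins added the rank-1 relational adversary $\CRA_1(f)$ and compared all of these with the fractional block sensitivity $\fbs(f)$.
Their main result \cite[Theorem 2]{AKPVZ21} states that every partial function satisfies
\begin{equation} \label{eq:chain}
\fbs(f) \leq \CRA_1(f) \leq \CRA(f) = \CWA(f) = O(\CKA(f)), \qquad \CKA(f) = \Theta(\CMM(f)),
\end{equation}
and that $\fbs(f) = \CMM(f)$ if $f$ is total.
They also gave partial Boolean functions with the following three gaps:
$\fbs = O(1)$ against $\CRA_1 = \Omega(n)$;
$\CRA_1 = O(\sqrt n)$ against $\CRA = \Omega(n)$;
and $\CRA = O(1)$ against $\CMM = \Omega(\log n)$.

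Later work has concentrated on the top of the chain.
For partial Boolean functions, Anshu, Ben-David and Kundu showed that $\CMM$ is equivalent to critical fractional block sensitivity and is quadratically related to the positive-weight quantum adversary \cite{ABK21}.
Chakraborty, G\'al, G\"o\"os, Laplante, Mittal and Sunny characterized $\CMM$ by certificate games and bounded it by the sabotage complexity \cite{CGGLMS22}.

Br\^anzei, Choo and Recker proposed a further method, which we call the subset adversary $\CSA(f)$ \cite{BCR24}.
They showed that it is at least as strong as the relational adversary.
They also showed that it gives a tight $\Omega(\sqrt n)$ bound for a matrix game over three letters, on which the relational adversary fails.
In a different direction, Huffstutler, Kapshikar, Miloschewsky and Podder observed that a function with very few undefined inputs has no superpolynomial quantum speedup \cite{HKMP26}.

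\subsection{Our Results}

Our main result, Theorem \ref{thm:main}, extends the equivalence of \cite{AKPVZ21} in three ways.

First, we weaken the hypothesis of totality.
If $f$ is undefined on fewer than $\frac12 \binom nr$ inputs, then $\CMM(f) \leq (4r+1)\fbs(f)$.
The case $r = 0$ is the theorem for total functions, and the linear dependence on $r$ is optimal.
Consequently, the chain \eqref{eq:chain} collapses for all functions with at most $M(n)$ undefined inputs if and only if $M(n) = n^{O(1)}$.

Second, we add the subset adversary to the list: $\CSA(f) = \Theta(\CMM(f))$ for every partial function.

Third, we show that the relational adversary is as strong as all the others on every partial function, after a fixed re-encoding of the input.
Let $f^\oplus(a,b) = f(a+b)$; for Boolean inputs, this is $f$ composed with the two-bit XOR.
Then $\CRA(f^\oplus) = \Theta(\CMM(f))$.
The query complexity of $f^\oplus$ is at most twice that of $f$.
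Thus any lower bound given by one of the methods above can also be proved by Aaronson's method, with the loss of a constant factor.

The main theorem also contains two converses to \eqref{eq:chain} that need neither a re-encoding nor an assumption on the domain:
\begin{equation*}
\CMM(f) = O\left(\sqrt{n \cdot \CRA(f)}\right), \qquad
\CMM(f) = O\left(\frac{n \log (2\CRA_1(f))}{\log n}\right),
\end{equation*}
the second for Boolean inputs.
The first shows that the separation given by the matrix game of \cite{BCR24} is the largest possible.
It also shows that $\CMM(f) = \Omega(n)$ if and only if $\CRA(f) = \Omega(n)$.
We give matching constructions throughout the range of the parameters, except for a factor of at most $O(\sqrt{\log n})$ in the first bound when the inputs are Boolean.
For partial Boolean functions, the extreme cases compare with the best earlier separations that we know of as follows.

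\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Measures & Gap in \cite{AKPVZ21} & New gap & New upper bound \\ \hline
$\CRA_1$ vs.\ $\CRA$ & $O(\sqrt n)$ vs.\ $\Omega(n)$ & $O(1)$ vs.\ $\Omega(n/\log n)$ & $O(n/\log n)$ if $\CRA_1 = O(1)$ \\
$\CRA$ vs.\ $\CMM$ & $O(1)$ vs.\ $\Omega(\log n)$ & $O(1)$ vs.\ $\Omega(\sqrt{n/\log n})$ & $O(\sqrt n)$ if $\CRA = O(1)$
\end{tabular}
\end{center}

\section{Preliminaries}

Throughout, $f : S \to H$ is a non-constant function, $S \subseteq G^n$, and $G$, $H$ are finite alphabets.
We identify $G$ with the cyclic group of order $|G|$.
Logarithms are binary unless a base is shown.

\paragraph{Pairs.}
Let $D(x,y) = \{i \mid x_i \neq y_i\}$, and call $|D(x,y)|$ the distance between $x$ and $y$.
A \emph{pair} is a set $\{x,y\} \subseteq S$ with $f(x) \neq f(y)$.
For $v : [n] \to \mathbb R_{\geq 0}$ and $B \subseteq [n]$, we write $v(B) = \sum_{i \in B} v(i)$.

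\paragraph{Fractional block sensitivity.}
A \emph{fractional certificate} for $x \in S$ is a function $v_x : [n] \to \mathbb R_{\geq 0}$ with $v_x(D(x,y)) \geq 1$ for each pair $\{x,y\}$.
Its size is $v_x([n])$.
We use the dual form of fractional block sensitivity \cite{Tal13,GSS16}: $\fbs(f)$ is the least $K$ such that every $x \in S$ has a fractional certificate of size at most $K$.

\paragraph{Relations.}
A \emph{relation} is a symmetric function $R : S \times S \to \mathbb R_{\geq 0}$ that is not identically zero and is positive only on pairs.
If $R(x,y) > 0$, we say that $\{x,y\}$ is a pair of $R$ and that $y$ is a \emph{neighbour} of $x$.
Let
\begin{equation*}
\wt_R(x) = \sum_{y} R(x,y), \qquad \|R\| = \frac12 \sum_x \wt_R(x),
\end{equation*}
so that $\|R\|$ is the total weight of the pairs.
If $\wt_R(x) > 0$, let $R_x$ be the distribution that gives $y$ probability $R(x,y)/\wt_R(x)$.
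The \emph{load} of position $i$ at $x$ is
\begin{equation*}
\ell_R(x,i) = \Pr_{y \sim R_x}[y_i \neq x_i].
\end{equation*}
A relation is \emph{bipartite} if $H$ can be divided into two parts so that each pair of $R$ has one output in each part.
A \emph{subrelation} of $R$ is a relation obtained by setting some of its weights to zero.
We will use a weighted form of the standard minimum degree argument.

\begin{lemma} \label{lem:prune}
Let $R$ be a relation and let $b_x \geq 0$ satisfy $\sum_{x \in S} b_x \leq \|R\|$.
Then $R$ has a subrelation $R'$ in which every $x$ has $\wt_{R'}(x) = 0$ or $\wt_{R'}(x) \geq b_x$.
\end{lemma}

\begin{proof}
While some $x$ has positive weight less than $b_x$, delete all pairs containing $x$.
This happens at most once for each $x$ and removes weight less than $b_x$.
So the total weight removed is less than $\|R\|$, and some pair survives.
\end{proof}

\section{Classical Adversary Bounds}

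By \eqref{eq:chain}, the bounds $\CWA$ and $\CKA$ are equivalent to $\CRA$ and $\CMM$, so we omit their definitions.
None of the measures changes if we add positions that are constant on $S$.

\paragraph{Relational adversary bound \cite{Aar06}.}
The \emph{value} $\val(R)$ of a relation is the largest $T$ such that
\begin{equation*}
\min\{\ell_R(x,i), \ell_R(y,i)\} \leq 1/T \qquad \text{whenever } R(x,y) > 0 \text{ and } i \in D(x,y).
\end{equation*}
Then $\CRA(f) = \sup_R \val(R)$.
The load is the reciprocal of the quantity $\theta(x,i)$ of \cite{AKPVZ21}.

\paragraph{Rank-1 relational adversary bound \cite{AKPVZ21}.}
Let $p$ and $q$ be distributions on $S$ such that $f(x) \neq f(y)$ whenever $p(x)q(y) > 0$.
They define the relation $R(x,y) = p(x)q(y) + p(y)q(x)$, and $\CRA_1(f)$ is the supremum of the values of such relations.

For Boolean inputs this bound has a geometric meaning.
Call $z \in \{0,1\}^n$ an \emph{$\varepsilon$-centre} of $(p,q)$ if $\Pr_{x \sim p}[x_i \neq z_i] \leq \varepsilon$ and $\Pr_{y \sim q}[y_i \neq z_i] \leq \varepsilon$ for all $i$.
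The string $z$ need not lie in $S$.
The second half of the next lemma appears in \cite[Section 5.3]{AKPVZ21}.

\begin{lemma} \label{lem:centre}
Let $G = \{0,1\}$ and let the relation defined by $(p,q)$ have value $T$.
If $(p,q)$ has an $\varepsilon$-centre, then $T \geq 1/\varepsilon$.
If $T > 2$, then $(p,q)$ has a $(1/T)$-centre.
\end{lemma}

\begin{proof}
Let $z$ be an $\varepsilon$-centre.
If $x_i \neq y_i$, then one of $x$, $y$ agrees with $z$ at $i$, and the load of $i$ at that input is at most $\varepsilon$.

Conversely, for all $i$ and $b$ we have $\min\{\Pr_p[x_i = b], \Pr_q[y_i \neq b]\} \leq 1/T$.
Indeed, if both probabilities are positive, they are the two loads of $i$ on some pair of the relation.
Let $z_i$ be a most likely value of $x_i$ under $p$.
Taking $b = z_i$ gives $\Pr_q[y_i \neq z_i] \leq 1/T < 1/2$.
Taking $b = 1 - z_i$ then gives $\Pr_p[x_i \neq z_i] \leq 1/T$.
\end{proof}

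\paragraph{Subset adversary bound \cite{BCR24}.}
For a relation $R$, a set $Z \subseteq S$ and $i \in [n]$, let
\begin{equation*}
\wt_R(Z) = \sum_{x \in Z} \wt_R(x), \qquad
\Phi_R(Z,i) = \sum_{(x,y) \in Z^2 :\, x_i \neq y_i} R(x,y).
\end{equation*}
Then
\begin{equation*}
\CSA(f) = \sup_R \min_{Z, i :\, \Phi_R(Z,i) > 0} \frac{\wt_R(Z)}{\Phi_R(Z,i)}.
\end{equation*}
The method is stated in \cite{BCR24} for Boolean outputs; we use the same expression for any $H$.

\paragraph{Minimax over probability distributions \cite{LM04}.}
We use the form given in \cite[Lemma 7]{AKPVZ21}.
The bound $\CMM(f)$ is the minimum of $\max_{x \in S} v_x([n])$ over all families of functions $v_x : [n] \to \mathbb R_{\geq 0}$ such that
\begin{equation} \label{eq:cmm}
\sum_{i \in D(x,y)} \min\{v_x(i), v_y(i)\} \geq 1 \qquad \text{for each pair } \{x,y\}.
\end{equation}
Each such $v_x$ is a fractional certificate, so $\fbs(f) \leq \CMM(f)$.

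For a real $d > 0$, let $\CMM_d(f)$ be the same minimum with \eqref{eq:cmm} imposed only on pairs at distance at most $d$.
Thus $\CMM_n(f) = \CMM(f)$.
Adding $1/d$ to every $v_x(i)$ satisfies the omitted constraints, so
\begin{equation} \label{eq:local}
\CMM(f) \leq \CMM_d(f) + n/d.
\end{equation}
This division into short and long differences follows the proof of $\fbs(f) = O(\sqrt{n \cdot \bs(f)})$ in \cite{AKPVZ21}.

\section{Equivalence of the Adversary Bounds}

Let $f^\oplus$ be the function of $2n$ variables given by $f^\oplus(a,b) = f(a+b)$, defined for all $a, b \in G^n$ with $a + b \in S$.
Our main theorem is the following.

\begin{theorem} \label{thm:main}
Let $f : S \to H$ be a partial function, where $S \subseteq G^n$.
\begin{enumerate}
\item If $|G^n \setminus S| < \frac12 \binom nr$ for an integer $r \geq 0$, then $\fbs(f) \leq \CMM(f) \leq (4r+1) \fbs(f)$.
\item $\frac14 \CMM(f) \leq \CSA(f) \leq \CMM(f)$ and $\CRA(f) \leq 2\CSA(f)$.
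\item $\frac12 \CMM(f) \leq \CRA(f^\oplus) \leq 2\CMM(f^\oplus) \leq 4\CMM(f)$.
\item $\CMM(f) \leq 12 \sqrt{n \cdot \CRA(f)}$.
\item If $G = \{0,1\}$ and $n \geq 2$, then $\CMM(f) = O(n \log(2\CRA_1(f))/\log n)$.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:chain}, parts 1 and 2 show that all seven measures are equivalent when $f$ is undefined on $n^{O(1)}$ inputs.
Parts 2 and 3 show that, for every partial $f$, the bounds $\CRA$, $\CWA$, $\CSA$, $\CKA$ and $\CMM$ of $f^\oplus$ are all $\Theta(\CMM(f))$.
The relation $\CRA(f) = O(\CSA(f))$ is already in \cite{BCR24}.
We prove parts 1--3 in this section and parts 4 and 5 in Section \ref{sec:limit}.

\subsection{Fractional Block Sensitivity and Nearly Total Functions}

For total functions, the equivalence rests on the certificate intersection lemma of Kulkarni and Tal \cite[Lemma 6.2]{KT16}, which one proves by evaluating $f$ on a hybrid of two inputs.
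Here the hybrid may fall outside the domain.
We move it back by a perturbation that is cheap for both certificates.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Let $K = \fbs(f)$, and for each $x \in S$ fix a fractional certificate $v_x$ of size at most $K$.
Take a pair $\{x,y\}$.
Define $z \in G^n$ by $z_i = x_i$ if $v_x(i) \geq v_y(i)$, and $z_i = y_i$ otherwise.
Then
\begin{equation*}
m := \sum_{i \in D(x,y)} \min\{v_x(i), v_y(i)\} = v_x(D(x,z)) + v_y(D(y,z)).
\end{equation*}

For a uniformly random set $B \subseteq [n]$ of size $r$, the expectation of $v_x(B) + v_y(B)$ is at most $2Kr/n$.
By Markov's inequality, at least $\frac12 \binom nr$ of these sets have $v_x(B) + v_y(B) \leq 4Kr/n$.
For each of them, add $1$ to the symbols of $z$ in $B$.
The resulting strings are distinct, so one of them, say $w$, lies in $S$.

The value $f(w)$ differs from at least one of $f(x)$ and $f(y)$.
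Therefore
\begin{equation*}
1 \leq v_x(D(x,w)) + v_y(D(y,w)) \leq m + 4Kr/n.
\end{equation*}
As $D(x,y)$ is non-empty, the functions $v_x(i) + 4Kr/n$ satisfy \eqref{eq:cmm} for every pair.
Their sizes are at most $(4r+1)K$.
\end{proof}

\subsection{Subset Adversary and Minimax over Distributions}

A \emph{splitting} of a relation $R$ consists of numbers $\alpha(x,y,i) \geq 0$, given for $R(x,y) > 0$ and $i \in D(x,y)$, such that $\alpha(x,y,i) + \alpha(y,x,i) = 1$.
We think of $\alpha(x,y,i)$ as the share of position $i$ that the pair charges to $x$, and set it to zero in all other cases.
The splitting has \emph{congestion} $c$ if
\begin{equation*}
\sum_{y} R(x,y) \alpha(x,y,i) \leq c \cdot \wt_R(x) \qquad \text{for all } x \in S,\ i \in [n].
\end{equation*}
The next two propositions show that the least possible congestion is $\Theta(1/\CMM(f))$.

\begin{proposition} \label{prop:weak}
If some relation has a splitting of congestion $c$, then $\CSA(f) \geq 1/(2c)$.
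Moreover, $\CRA(f) \leq 2\CSA(f) \leq 2\CMM(f)$.
\end{proposition}

\begin{proof}
For the first claim, for any $Z$ and $i$ we have
\begin{equation*}
\Phi_R(Z,i) = 2\sum_{x \in Z} \sum_{y \in Z} R(x,y)\alpha(x,y,i) \leq 2c \cdot \wt_R(Z).
\end{equation*}
A relation of value $T$ has a splitting of congestion $1/T$: each pair charges each position entirely to an input at which its load is at most $1/T$.
Hence $\CRA(f) \leq 2\CSA(f)$.

Finally, suppose that $\wt_R(Z) \geq T \cdot \Phi_R(Z,i)$ for all $Z$ and $i$.
Let $\{v_x\}$ be optimal for $\CMM(f)$ and put $Z_{i,\tau} = \{x \mid v_x(i) > \tau\}$.
By \eqref{eq:cmm},
\begin{align*}
2\|R\| &\leq \sum_i \sum_{(x,y) :\, x_i \neq y_i} R(x,y) \min\{v_x(i), v_y(i)\}
= \sum_i \int_0^\infty \Phi_R(Z_{i,\tau}, i) \, d\tau \\
&\leq \frac1T \sum_i \int_0^\infty \wt_R(Z_{i,\tau}) \, d\tau
= \frac1T \sum_x \wt_R(x) \, v_x([n]) \leq \frac{2\|R\| \CMM(f)}{T}.
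\end{align*}
Thus $T \leq \CMM(f)$.
\end{proof}

\begin{proposition} \label{prop:dual}
Let $\mu = \CMM_d(f) > 0$.
Then there is a bipartite relation, with all its pairs at distance at most $d$, that has a splitting of congestion $2/\mu$.
\end{proposition}

\begin{proof}
In this proof we consider only pairs at distance at most $d$.
Introduce a variable $m_{xy}(i)$ for each pair $\{x,y\}$ and each $i \in D(x,y)$.
Then $\mu$ is the minimum of $t$, over non-negative variables, subject to
\begin{equation*}
v_x([n]) \leq t, \qquad m_{xy}(i) \leq v_x(i), \qquad m_{xy}(i) \leq v_y(i), \qquad \sum_{i \in D(x,y)} m_{xy}(i) \geq 1.
\end{equation*}
Give these constraints the non-negative multipliers $\lambda_x$, $a(x,y,i)$, $a(y,x,i)$ and $R(x,y)$.
By linear programming duality, they can be chosen so that $\|R\| = \mu$ and
\begin{equation*}
\sum_x \lambda_x \leq 1, \qquad \sum_y a(x,y,i) \leq \lambda_x, \qquad a(x,y,i) + a(y,x,i) \geq R(x,y) \quad (i \in D(x,y)).
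\end{equation*}
Define a splitting of $R$ by $\alpha(x,y,i) = a(x,y,i)/(a(x,y,i) + a(y,x,i))$.
It satisfies $\sum_y R(x,y)\alpha(x,y,i) \leq \lambda_x$.

A random partition of $H$ into two parts separates the outputs of each pair with probability $1/2$.
So $R$ has a bipartite subrelation of total weight at least $\mu/2$.
Apply Lemma \ref{lem:prune} to it with $b_x = \mu\lambda_x/2$.
In the resulting relation $R'$, every $x$ of positive weight has
\begin{equation*}
\sum_y R'(x,y) \alpha(x,y,i) \leq \lambda_x \leq \frac{2}{\mu} \wt_{R'}(x). \qedhere
\end{equation*}
\end{proof}

Propositions \ref{prop:weak} and \ref{prop:dual}, with $d = n$, give part 2 of Theorem \ref{thm:main}.

\subsection{Relational Adversary and Minimax over Distributions}

The load of a position at $x$ counts every pair that differs there, including the pairs that a splitting would charge to the other input.
This is the weakness of the relational adversary.
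In $f^\oplus$ a symbol can be changed at either of two positions, and we use one position for each of the two inputs.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
The middle inequality is Proposition \ref{prop:weak}.
For the last one, let $\{v_x\}$ be optimal for $\CMM(f)$, and let the input $(a,b)$ put weight $v_{a+b}(i)$ on both $a_i$ and $b_i$.
If $a_i + b_i \neq a'_i + b'_i$, then $a_i \neq a'_i$ or $b_i \neq b'_i$.
So these weights satisfy \eqref{eq:cmm} for $f^\oplus$, and $\CMM(f^\oplus) \leq 2\CMM(f)$.

For the first inequality, let $\mu = \CMM(f)$ and take $R$ and $\alpha$ from Proposition \ref{prop:dual} with $d = n$.
Let $X$ and $Y$ be the two sides of $R$.
We say that $(a,b)$ lies \emph{over} $a + b$.

Consider a pair of $R$ with $x \in X$ and $y \in Y$, and write $D = D(x,y)$.
For $J \subseteq D$, let $\delta_J$ be the string equal to $y - x$ on $J$ and zero elsewhere, and let
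\begin{equation*}
\pi_{xy}(J) = \prod_{i \in J} \alpha(x,y,i) \prod_{i \in D \setminus J} \alpha(y,x,i).
\end{equation*}
This is a probability distribution on the subsets of $D$, under which $i \in J$ has probability $\alpha(x,y,i)$.
Define a relation $R^\oplus$ for $f^\oplus$ as follows.
For each such $x$, $y$ and $J$, join every $(a,b)$ over $x$ to $(a + \delta_J,\, b + \delta_{D \setminus J})$ with weight $R(x,y) \pi_{xy}(J)$.

For fixed $x$, $y$ and $J$, these joins form a perfect matching between the inputs over $x$ and the inputs over $y$.
Hence an input over any $u \in X \cup Y$ has weight $\wt_R(u)$ in $R^\oplus$.
At an input over $x \in X$, the load of the position $a_i$ is
\begin{equation*}
\frac{1}{\wt_R(x)} \sum_y R(x,y) \alpha(x,y,i) \leq \frac2\mu.
\end{equation*}
In the same way, the load of $b_i$ at an input over $y \in Y$ is $\sum_x R(x,y)\alpha(y,x,i)/\wt_R(y) \leq 2/\mu$.
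Every pair of $R^\oplus$ has one input over $X$ and one over $Y$.
Therefore $\val(R^\oplus) \geq \mu/2$.
\end{proof}

The same re-encoding does not help the rank-1 adversary.
For Boolean inputs, an $\varepsilon$-centre $(z',z'')$ for $f^\oplus$ gives the $2\varepsilon$-centre $z' + z''$ for $f$.
So $\CRA_1(f^\oplus) \leq 2\CRA_1(f)$ by Lemma \ref{lem:centre}.

\section{Limitation of the Minimax Bound} \label{sec:limit}

\subsection{Upper Bound in Terms of the Relational Adversary}

If the pairs of a relation are at a small distance, then each input has few positions of high load.
A splitting of low congestion then shows that such positions are seldom shared by the two inputs of a pair.

\begin{proposition} \label{prop:round}
Let $\mu = \CMM_d(f) > 0$.
Then there is a bipartite relation, with all its pairs at distance at most $d$, whose value is at least $\mu/(32d)$.
\end{proposition}

\begin{proof}
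Take $R$ and $\alpha$ from Proposition \ref{prop:dual}.
Call a position $i$ \emph{heavy} for $x$ if $\ell_R(x,i) > 8d/\mu$.
The sum $\sum_i \ell_R(x,i)$ is the expected distance from $x$ to a neighbour, so it is at most $d$.
Thus at most $\mu/8$ positions are heavy for $x$.

Call a pair $\{x,y\}$ of $R$ \emph{bad} if some $i \in D(x,y)$ is heavy for both $x$ and $y$.
Since $\alpha(x,y,i) + \alpha(y,x,i) = 1$, the total weight of the bad pairs is at most
\begin{equation*}
\sum_x \ \sum_{i \text{ heavy for } x} \ \sum_y R(x,y)\alpha(x,y,i)
\leq \sum_x \frac\mu8 \cdot \frac2\mu \wt_R(x) = \frac{\|R\|}{2}.
\end{equation*}
Delete the bad pairs and apply Lemma \ref{lem:prune} with $b_x = \wt_R(x)/4$; these numbers sum to $\|R\|/2$.
We obtain a subrelation $R'$ with no bad pairs, in which $\ell_{R'}(x,i) \leq 4\ell_R(x,i)$ for every $x$ of positive weight.
So for each pair of $R'$ and each position where it differs, one of the two loads is at most $32d/\mu$.
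\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 4]
By Proposition \ref{prop:round} and \eqref{eq:local}, for every $d > 0$,
\begin{equation*}
\CMM(f) \leq 32 d \cdot \CRA(f) + n/d.
\end{equation*}
Taking $d = \sqrt{n/(32\CRA(f))}$ gives $\CMM(f) \leq 8\sqrt{2n \cdot \CRA(f)} \leq 12\sqrt{n \cdot \CRA(f)}$.
\end{proof}

\subsection{Upper Bound in Terms of the Rank-1 Adversary}

We now extract a rank-1 relation from a relation whose pairs are close.
The first step is a weighted version of the greedy argument behind the sunflower lemma \cite{ER60}.

\begin{proposition} \label{prop:rank}
Let $G = \{0,1\}$ and $K = \CRA_1(f)$.
If $R$ is a bipartite relation with all its pairs at distance at most $d$, then $\val(R) \leq 4(4K)^d$.
\end{proposition}

\begin{proof}
Let $\varepsilon = 1/(4K)$ and suppose that $\val(R) > 4\varepsilon^{-d}$.

For each $x$ of positive weight, we group neighbours of $x$ into disjoint \emph{clusters}, each with a \emph{kernel}.
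As long as the ungrouped neighbours have probability at least $1/4$ under $R_x$, we form a new cluster in the following way.
Start with $C$ equal to the set of ungrouped neighbours and $A = \varnothing$.
While some $i \notin A$ has $\Pr_{y \sim R_x}[y_i \neq x_i \mid y \in C] > \varepsilon$, add $i$ to $A$ and keep in $C$ only those $y$ with $y_i \neq x_i$.
When this stops, $C$ is the new cluster and $A$ is its kernel.
They have the following properties.
\begin{itemize}
\item $A \subseteq D(x,y)$ for all $y \in C$. In particular, $|A| \leq d$.
\item For $i \notin A$, we have $\Pr_{y \sim R_x}[y_i \neq x_i \mid y \in C] \leq \varepsilon$.
\item For $i \in A$, we have $\ell_R(x,i) \geq R_x(C) \geq \varepsilon^d/4 > 1/\val(R)$.
\end{itemize}

Call a pair $\{x,y\}$ \emph{covered} if $y$ is in a cluster of $x$ and $x$ is in a cluster of $y$.
By the first and third properties and the definition of $\val(R)$, the kernels of these two clusters are disjoint.
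The uncovered pairs have total weight at most $\sum_x \wt_R(x)/4 = \|R\|/2$.
Each covered pair appears in two clusters, so the covered pairs contribute at least $\|R\|$ to the total weight of all clusters, which is at most $2\|R\|$.
Hence there is an input $x$ with a cluster $C$, at least half of whose weight comes from covered pairs.

Let $A$ be the kernel of $C$, and let $z$ be $x$ with the bits in $A$ flipped.
Let $q$ be $R_x$ conditioned on the event that $y \in C$ and $\{x,y\}$ is covered.
For $y \in C$ we have $D(y,z) = D(x,y) \setminus A$.
So $\Pr_{y \sim q}[y_i \neq z_i] \leq 2\varepsilon$ for all $i$.

For $y$ in the support of $q$, let $C_y$ be the cluster of $y$ that contains $x$, and let $A_y$ be its kernel.
Then $A_y \subseteq D(x,y) \setminus A = D(y,z)$.
Draw $y \sim q$, then draw $x'$ from $R_y$ conditioned on $C_y$, and let $p$ be the distribution of $x'$.
If $x'_i \neq z_i$, then either $y_i \neq z_i$, or else $i \notin A_y$ and $x'_i \neq y_i$.
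Therefore $\Pr_{x' \sim p}[x'_i \neq z_i] \leq 2\varepsilon + \varepsilon$.

The distributions $p$ and $q$ are supported on opposite sides of $R$, so they define a rank-1 relation, and $z$ is a $3\varepsilon$-centre of $(p,q)$.
Lemma \ref{lem:centre} gives $K \geq 1/(3\varepsilon) = 4K/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 5]
Let $K = \CRA_1(f) \geq 1$.
By Propositions \ref{prop:round} and \ref{prop:rank}, we have $\CMM_d(f) \leq 128 d (4K)^d$.
Take $d = \log n/(2\log(4K))$, so that $(4K)^d = \sqrt n$ and $d \leq \frac14 \log n$.
Then \eqref{eq:local} gives
\begin{equation*}
\CMM(f) \leq 32\sqrt n \log n + \frac{2n\log(4K)}{\log n} = O\left(\frac{n \log(2K)}{\log n}\right). \qedhere
\end{equation*}
\end{proof}

\section{Separations for Partial Functions}

In this section we give the constructions that match parts 1, 5 and 4 of Theorem \ref{thm:main}.

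\subsection{Fractional Block Sensitivity vs.\ Adversary Bounds}

The first construction extends the ``greater than half'' function of \cite{AKPVZ21} to most of the cube.

\begin{theorem} \label{thm:holes}
For all integers $2 \leq r \leq n/4$, there is a partial Boolean function $f$ of $n$ variables that is undefined on fewer than $\frac12\binom nr$ inputs and has $\fbs(f) = O(n/r)$ and $\CRA_1(f) = \Omega(n)$.
\end{theorem}

\begin{proof}
Let $S$ consist of the strings of Hamming weight $1$ and the strings of Hamming weight at least $r$.
Let $f(x) = 1$ exactly when $x$ has a single $1$ and it is at a position $i \leq n/2$.
For $1 \leq j \leq r$ we have $\binom{n}{j-1} < \frac13\binom nj$.
So the number of undefined inputs is at most $\sum_{j < r}\binom nj < \frac12 \binom nr$.

A $0$-input is certified by putting weight $1$ on two of its ones, or on its only one.
For the $1$-input with its one at $i$, put weight $1/(r-1)$ on every position and an extra weight $1$ on $i$.
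This is a fractional certificate, because a $0$-input that agrees with it at $i$ differs from it in at least $r-1$ positions.
Hence $\fbs(f) \leq 1 + n/(r-1)$.

Let $p$ and $q$ be uniform on the $0$-inputs and the $1$-inputs of Hamming weight $1$.
Then $0^n$ is a $(1/\lfloor n/2 \rfloor)$-centre, so $\CRA_1(f) \geq \lfloor n/2 \rfloor$ by Lemma \ref{lem:centre}.
\end{proof}

Suppose that $M(n)$ is not polynomially bounded.
Then for each fixed $r$, infinitely many of these functions have at most $M(n)$ undefined inputs.
So the ratio $\CRA_1(f)/\fbs(f)$ is unbounded on the functions with at most $M(n)$ undefined inputs.

\subsection{Rank-1 Adversary vs.\ Relational Adversary} \label{sec:tseitin}

\begin{theorem} \label{thm:rank}
For all sufficiently large $n$ and all integers $2 \leq k \leq n$, there is a partial Boolean function $f$ of $n$ variables with $\CRA_1(f) \leq 2k$ and $\CRA(f) = \Omega(n \log k/\log n)$.
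\end{theorem}

We use a decision version of the search problem for Tseitin formulas.
Moving a violated parity constraint along the paths of a graph with good routing is the idea by which G\"o\"os and Pitassi bound the critical block sensitivity of that problem \cite{GP18}.

\paragraph{The network.}
Fix integers $t, \Delta \geq 2$ and let $h = \lceil \log_\Delta t \rceil$.
We take a layered generalized de Bruijn graph.
Its vertices are $(j,u)$ with $0 \leq j \leq 2h$ and $u \in \mathbb Z_t$, and $j$ is called the level.
For $1 \leq j \leq 2h$, $u \in \mathbb Z_t$ and $a \in \{0,\ldots,\Delta-1\}$, an edge $(j,u,a)$ joins $(j-1,u)$ to $(j,\Delta u + a)$.
The edge is \emph{early} if $j \leq h$ and \emph{late} otherwise.
The edge set $E$ has size $2h\Delta t$, and each vertex has $\Delta$ edges to each adjacent level.

The vertices of levels $0$ and $2h$ are \emph{sources} and \emph{sinks}, and together they are the \emph{terminals}.
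A \emph{route} is a path of length $2h$ from a source to a sink.
Each terminal is an end of exactly $\Delta^{2h}$ routes.

The paths that advance $m$ levels from $(j,u)$ end at the residues $\Delta^m u + c$ for $0 \leq c < \Delta^m$, with one path for each $c$.
So for $m \geq h$, at most $\lceil \Delta^m/t \rceil \leq 2\Delta^m/t$ such paths join two given vertices.
This has two consequences.
\begin{itemize}
\item[(N1)] A uniformly random route from a given source ends at a given sink with probability at most $2/t$, and contains a given late edge with probability at most $2/(t\Delta)$.
\item[(N2)] A uniformly random route into a given sink starts at a given source with probability at most $2/t$, and contains a given early edge with probability at most $2/(t\Delta)$.
\end{itemize}
Indeed, the number of routes from a given source through a late edge $(j,u,a)$ is at most $(2\Delta^{j-1}/t) \cdot \Delta^{2h-j}$.
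The number of routes into a given sink through an early edge $(j,u,a)$ is at most $\Delta^{j-1} \cdot (2\Delta^{2h-j}/t)$.

\paragraph{The function.}
Fix a source $\rho$.
For $x \in \{0,1\}^E$, call a vertex $w \neq \rho$ a \emph{defect} of $x$ if $\sum_{e \ni w} x_e$ is odd, and call $\rho$ a defect if its sum is even.
Every string has an odd number of defects, and so at least one.
Let $U$ be the set of strings $x$ that have exactly one defect, which moreover is a terminal; denote it by $s(x)$.
Define $g : U \to \{0,1\}$ by $g(x) = 0$ if $s(x)$ is a source and $g(x) = 1$ if it is a sink.

The all-zero string lies in $U$.
If $x \in U$ and $P$ is a route with an end at $s(x)$, then flipping the edges of $P$ moves the defect to the other end of $P$.
Let $R^*$ be the relation that gives weight $1$ to each pair obtained in this way.
Every $x \in U$ has $\wt_{R^*}(x) = \Delta^{2h}$, and a random neighbour of $x$ corresponds to a uniformly random route with an end at $s(x)$.

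\begin{proof}[Proof of Theorem \ref{thm:rank}]
By (N1) and (N2), late edges have load at most $2/(t\Delta)$ at $0$-inputs in $R^*$, and early edges have load at most $2/(t\Delta)$ at $1$-inputs.
Thus $\CRA(g) \geq t\Delta/2$.

Next we show that $\CRA_1(g) \leq 2\Delta$.
Let $p$ and $q$ be distributions on the $0$-inputs and the $1$-inputs, defining a relation of value $T > 2$.
By Lemma \ref{lem:centre} they have a $(1/T)$-centre $z$.
Let $w$ be a defect of $z$.
If $w$ is not a source, then it is not a defect of any $0$-input; if it is a source, then it is not a defect of any $1$-input.
So for one of the two distributions, every string in the support differs from $z$ on one of the at most $2\Delta$ edges at $w$.
The union bound gives $1 \leq 2\Delta/T$.

It remains to choose the parameters.
For $k \leq \sqrt n$, let $\Delta = k$, $h_0 = \lceil \log_k n \rceil$ and $t = \lfloor n/(2h_0 k) \rfloor$, which is at least $2$ for large $n$.
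Then $h \leq h_0$, so $|E| \leq n$ and we can pad $g$ to $n$ variables.
We have $\CRA(g) \geq tk/2 = \Omega(n/h_0) = \Omega(n \log k/\log n)$.
For $k > \sqrt n$, use the function constructed for $\lfloor \sqrt n \rfloor$.
\end{proof}

Since $\CMM(f) \geq \CRA(f)/2$, this matches part 5 of Theorem \ref{thm:main} for every $k$.

\subsection{Relational Adversary vs.\ Minimax over Distributions}

\begin{theorem} \label{thm:sep}
For all integers $1 \leq k \leq n$, there are partial functions of $n$ variables with Boolean outputs and the following properties.
\begin{enumerate}
\item For $|G| = 3$: $\CRA(f) \leq 2k$ and $\CMM(f) = \Omega(\sqrt{nk})$.
\item For $|G| = 2$: $\CRA(f) \leq 8k$ and $\CMM(f) = \Omega\bigl(\sqrt{nk/\log(2n/k)}\bigr)$.
\end{enumerate}
\end{theorem}

Both functions have the form $F_k(x^1,\ldots,x^k) = F(x^1) \oplus \cdots \oplus F(x^k)$ for some $F$ with Boolean outputs.
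Call a relation for $F_k$ \emph{focused on block $j$} if each of its pairs has $F(x^j) \neq F(y^j)$.

\begin{lemma} \label{lem:xor}
If every relation for $F_k$ that is focused on some block has value at most $L$, then $\CRA(F_k) \leq 2kL$.
If $F$ has a relation in which all inputs have the same weight, and this relation has a splitting of congestion $c$, then $\CMM(F_k) \geq k/(2c)$.
\end{lemma}

\begin{proof}
Let $R$ be any relation for $F_k$.
In each pair, the value of $F$ differs on some block.
So $R$ has a focused subrelation of total weight at least $\|R\|/k$.
Apply Lemma \ref{lem:prune} to it with $b_x = \wt_R(x)/(2k)$.
This gives a focused relation $R'$ with $\ell_{R'} \leq 2k\ell_R$, and hence $\val(R) \leq 2k \val(R') \leq 2kL$.

For the second claim, join two inputs of $F_k$ if they differ in exactly one block, using the weight and the shares of the given relation in that block.
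The weight of an input is multiplied by $k$, while the amount charged to it at any one position is unchanged.
So the congestion is $c/k$, and Proposition \ref{prop:weak} applies.
\end{proof}

For three letters we take $F$ to be the matrix game of Br\^anzei, Choo and Recker \cite{BCR24}, to whom the example with $k = 1$ is due.

\begin{proof}[Proof of Theorem \ref{thm:sep}, part 1]
Let $t = \lfloor \sqrt{n/k} \rfloor$.
An input of $F$ is a $t \times t$ matrix that is zero except for either one row filled with $1$s or one column filled with $2$s.
The output tells which is the case.

Take any pair of a focused relation, and consider the cell of the focused block where the row meets the column.
One input has $1$ there and the other has $2$.
Column matrices contain no $1$ and row matrices contain no $2$, so both loads equal $1$.
Thus $\CRA(F_k) \leq 2k$.

Now join every row matrix to every column matrix with weight $1$.
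Let each pair charge the cells of the column to the row matrix, and the remaining cells of the row to the column matrix.
A given cell is charged to a given input by at most one of its $t$ neighbours.
So the congestion is $1/t$, and $\CMM(F_k) \geq kt/2 = \Omega(\sqrt{nk})$.
\end{proof}

This argument needs a background letter that differs from both of the others.
With two letters, we replace the fixed background by an input of the function $g$ from Section \ref{sec:tseitin}.
The parity constraints then prevent the background from being the same on both sides of a relation.

\begin{proof}[Proof of Theorem \ref{thm:sep}, part 2]
Take the network with $\Delta = 2$, so that every vertex has at most $4$ edges.
Encode $x \in U$ as a string $\hat x$ with one position for each terminal $s$, edge $e$ and bit $b$:
\begin{equation*}
\hat x_{s,e,b} = 1 \iff s(x) = s \ \text{ or } \ x_e = b.
\end{equation*}
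Any terminal $s \neq s(x)$ carries a full copy of $x$, and $s(x)$ carries only ones, so the encoding is injective.
Let $F(\hat x) = g(x)$.
This function has $2t \cdot 4ht \cdot 2 = 16ht^2$ variables.

\medskip
\noindent\emph{The minimax bound.}
We transfer $R^*$ to the encoded inputs.
Consider a pair given by a $0$-input $x$, a $1$-input $y$ and a route $P$.
If $\hat x$ and $\hat y$ differ at $(s,e,b)$, then $s = s(y)$, or $s = s(x)$, or $e \in P$.
Charge the position to $\hat x$ if $s = s(y)$, and to $\hat y$ if $s = s(x)$.
In the remaining case, charge it to $\hat x$ if $e$ is late and to $\hat y$ if $e$ is early.

By (N1), a random neighbour of a given $0$-input charges a given position to it with probability at most $2/t + 1/t$.
By (N2), the same holds for $1$-inputs.
So the congestion is $3/t$, and Lemma \ref{lem:xor} gives $\CMM(F_k) \geq kt/6$.

\medskip
\noindent\emph{The relational bound.}
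We show that every focused relation $R$ for $F_k$ has $\val(R) \leq 4$; then $\CRA(F_k) \leq 8k$ by Lemma \ref{lem:xor}.
Suppose that $\val(R) > 4$.
For an input $x$ of $F_k$, let $x_e$ and $s(x)$ now refer to the element of $U$ encoded in the focused block.
All positions below also belong to that block.
Since $R$ is focused, $s(x) \neq s(y)$ whenever $x$ and $y$ are neighbours.

For $x$ of positive weight, call a bit $b$ \emph{common} for $x$ at the edge $e$ if $\Pr_{y \sim R_x}[y_e = b] \geq 1/4$.
At each edge at least one bit is common.
We claim the following.
\begin{itemize}
\item[$(*)$] If $x$ and $y$ are neighbours and $1 - x_e$ is common for $x$ at $e$, then $x_e$ is not common for $y$ at $e$.
\end{itemize}
To see this, let $b = 1 - x_e$ and look at the position $(s(y),e,b)$, where $x$ has $0$ and $y$ has $1$.
Every neighbour $y'$ of $x$ with $y'_e = b$ has $1$ there, so the load at $x$ is at least $1/4$.
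Every neighbour $x'$ of $y$ with $x'_e = x_e$ has $0$ there, because $s(x') \neq s(y)$.
If $x_e$ were common for $y$, the load at $y$ would also be at least $1/4$, contrary to $\val(R) > 4$.

Next we show that only one bit is common for $x$ at $e$.
If both were, we could choose a neighbour $y$ with $y_e = x_e$.
By $(*)$, the bit $y_e$ is not common for $y$, so $1 - y_e$ is.
Applying $(*)$ with $x$ and $y$ exchanged shows that $y_e$ is not common for $x$, a contradiction.

Let $z(x) \in \{0,1\}^E$ be the string of common bits of $x$.
Then $\Pr_{y \sim R_x}[y_e \neq z(x)_e] < 1/4$ for every edge $e$.
Fix any $x$ of positive weight and a defect $w$ of $z(x)$.
As $w$ has at most $4$ edges, some neighbour $y$ of $x$ agrees with $z(x)$ on all of them.
In particular, $s(y) = w$.

For each edge $e$ at $w$, the bit $y_e$ is common for $x$.
By $(*)$ with $x$ and $y$ exchanged, $1 - y_e$ is not common for $y$, so $z(y)_e = y_e$.
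Hence $w$ is a defect of $z(y)$ as well.
Repeating the union bound for $y$, we find a neighbour $x'$ of $y$ with $s(x') = w = s(y)$.
This is impossible, so $\val(R) \leq 4$.

\medskip
\noindent\emph{The parameters.}
If $n/k \geq 64$, let $t \geq 2$ be the largest integer with $16 \lceil \log t \rceil t^2 \leq n/k$, and pad $F_k$ to $n$ variables.
Then $t = \Omega(\sqrt{(n/k)/\log(n/k)})$, and $\CMM(F_k) \geq kt/6$ is of the required order.
If $n/k < 64$, use the parity of $k$ bits, which has $\CMM = k$ and $\CRA \leq 2k$.
\end{proof}

\section{Open Ends}

\paragraph{The relational adversary on Boolean inputs.}
Among partial Boolean functions with $\CRA(f) = O(1)$, the largest value of $\CMM(f)$ lies between $\Omega(\sqrt{n/\log n})$ and $O(\sqrt n)$.
We have not closed this gap.
Can the $\sqrt n$ attained with three letters be attained with two?

\paragraph{The rank-1 adversary on larger alphabets.}
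Part 5 of Theorem \ref{thm:main} relies on Lemma \ref{lem:centre}, whose proof uses that there are only two letters.
Does the same upper bound hold for every alphabet?

\end{document}
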